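\documentclass[12pt]{amsart}\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\lr}{\ell_R}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}

\title[Toroidal reflection length]{Bounding and computing reflection
  length in a toroidal Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

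\begin{abstract}
  Reflection length in an affine Coxeter group acting cocompactly on
  $\R^n$ has maximum value $2n$, and an exact formula for it is known.
  The irreducible affine Coxeter groups are the toroidal Weyl groups
  of nullity one.  In this article we prove that the maximum
  reflection length in a toroidal Weyl group of rank $n$ and any
  nullity $\nu\geq 1$ is exactly $2n+2\lfloor \nu/2\rfloor$, and we
  give a formula for the reflection length of every element.  For each
  element of a finite or affine Weyl group we also find the length of
  a shortest reflection factorization whose factors generate the
  group.
\end{abstract}
\maketitle

An irreducible crystallographic root system of rank $n$ can be
enlarged by adding $\nu$ null directions.  The resulting reflection
group $W$ is a \emph{toroidal Weyl group} of rank $n$ and nullity
$\nu$.  Nullity zero gives the finite Weyl groups and nullity one
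gives the affine Coxeter groups.  The groups of higher nullity, which
are no longer Coxeter groups, come from singularity theory and from
extended affine Lie algebras \cite{Saito85,MoodyShi92,AABGP97}.  The
reflection length function $\lr$ was computed by Carter in nullity
zero \cite{Carter72}.  In nullity one, McCammond and Petersen proved
that its maximum is $2n$ \cite{MP11}, and Lewis, McCammond, Petersen
and Schwer later found all of its values \cite{LMPS19}.  No such bound
holds in the remaining infinite irreducible Coxeter groups
\cite{Duszenko12}.  In nullity two, Baumeister and Wegener have found
the reflection length of Coxeter transformations \cite{BW24}.  Our
first result extends the theorem of McCammond and Petersen to every
nullity.

\begin{mainthm}[Optimal toroidal upper bounds]\label{main:bound}
  In a toroidal Weyl group of rank $n$ and nullity $\nu\geq 1$, the
  maximum value of the reflection length function is exactly
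  $2n+2\lfloor\nu/2\rfloor$.
\end{mainthm}

Our second result does the same for the exact formula.  The image
$\Mov(w)$ of $w-1$ carries a bilinear form due to Wall
\cite{Wall59}.  Consider the sublattices of the root lattice that span
$\Mov(w)$ and on which this form is unimodular.  The \emph{defect}
$\df(w)$ is the least number of vectors that must be adjoined to one
of them to obtain a lattice spanned by roots.\footnote{When there are
  two root lengths these are graded lattices over $\Z[\sqrt2]$ or
  $\Z[\sqrt3]$.  See Definition~\ref{def:defect}.}  We show that it
can be found by a finite computation.

\begin{mainthm}[Toroidal reflection length]\label{main:formula}
  Every element $w$ of a toroidal Weyl group satisfies
  $\lr(w)=\dim\Mov(w)+2\df(w)$.
\end{mainthm}

The first three sections set up the groups and a matrix notation for
their elements.  The fourth contains the key technical result and its
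application to generating factorizations in finite and affine Weyl
groups (Corollary~\ref{cor:full}).  The fifth proves the main
theorems.  The last shows that Theorem~\ref{main:bound} does not
extend to all Weyl groups of extended affine root systems.

\section{Reflection length}\label{sec:length}

Standard facts about finite root systems, including their
classification, can be found in \cite{Bourbaki,Humphreys90} and are
used freely.

\begin{defn}[Reflection length]
  Let $W$ be a group of linear maps generated by a set $R$ of
  reflections that is closed under conjugation.  The \emph{reflection
    length} $\lr(w)$ is the least $m$ for which $w=r_1\cdots r_m$ with
  each $r_i\in R$.  By taking determinants, all such factorizations of
  $w$ have lengths of the same parity.  The \emph{moved space}
  $\Mov(w)$ is the image of $w-1$.
\end{defn}

For finite groups, Carter showed that the moved space determines the
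length \cite[Lemma~2]{Carter72}.

\begin{prop}[Finite reflection length]\label{prop:carter}
  In a finite Weyl group $\lr(u)=\dim\Mov(u)$.  In particular,
  $\lr(u)$ is at most the rank.
\end{prop}

The affine formula is \cite[Theorem~A]{LMPS19}.  We record it for
comparison, but our proofs do not rely on it.

\begin{prop}[Affine reflection length]\label{prop:lmps}
  Let $w$ be an element of an affine Coxeter group that acts on
  Euclidean space by $x\mapsto u(x)+\lambda$.  Let $e=\dim\Mov(u)$ and
  let $e+d$ be the least dimension of a subspace spanned by roots that
  contains $\Mov(u)$ and $\lambda$.  Then $\lr(w)=e+2d$.
\end{prop}

\section{Toroidal Weyl groups}\label{sec:toroidal}

Fix an irreducible reduced crystallographic root system, with Weyl
group $W_0$, that spans a Euclidean space $V$ of dimension $n$.  Its
long roots have squared length $2$ and its short roots have squared
length $2/k$ with $k\in\{2,3\}$.  If there is only one length then
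every root is long and $k=1$.

\begin{defn}[Toroidal Weyl groups]\label{def:toroidal}
  Let $Z$ be a real vector space of dimension $\nu$ and let $A_l$ and
  $A_s$ be subgroups, each generated by a basis of $Z$, with
  $kA_s\subset A_l\subset A_s$.  Extend the inner product on $V$ to a
  symmetric form on $V\oplus Z\oplus Z^*$ by making $Z$ and $Z^*$
  totally isotropic, orthogonal to $V$ and dual to each other.  The
  \emph{roots} are the vectors $\alpha+a$ with $\alpha$ long and $a\in
  A_l$, or with $\alpha$ short and $a\in A_s$.  Let $R$ be the set of
  orthogonal reflections $r_\gamma$ of $V\oplus Z\oplus Z^*$ along the
  roots $\gamma$.  The group $W$ generated by $R$ is a \emph{toroidal
    Weyl group} of \emph{rank} $n$ and \emph{nullity} $\nu$.
\end{defn}

\begin{rem}[Special cases]\label{rem:special}
  When $\nu=1$ and $A_l=A_s$, this is the usual linear representation
  of the affine Coxeter group of the root system, and $R$ is its set
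  of reflections.  Since reflection length is additive over
  irreducible factors, the case $\nu=1$ of Theorem~\ref{main:bound} is
  the main theorem of \cite{MP11}.  By the classification in
  \cite[Chapter~II]{AABGP97}, the definition also covers all extended
  affine root systems of types $A_n$ $(n\geq2)$, $D_n$, $E_n$, $F_4$
  and $G_2$, and those of types $A_1$, $B_n$ and $C_n$ whose
  semilattices are lattices.
\end{rem}

To treat all types together we rescale the short roots, and we use a
grading to remember which ones they were.

\begin{defn}[Graded modules]
  Let $\pi=\sqrt k$ and let $\cO=\Z[\pi]$, a principal ideal domain.
  All modules are finitely generated $\cO$-modules.  For $k>1$ we
  grade $\cO$ by $\Z/2$, with $\cO^0=\Z$ and $\cO^1=\pi\Z$, and we
  write $D=D^0\oplus D^1$ for a graded module.  For $k=1$ the only
  degree is $0$.  The letter $\fp$ denotes a maximal ideal of $\cO$
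  and $p$ denotes the prime number it contains.  If $p=k$ then
  $\fp=(\pi)$.  The least number of generators of $D$ is
  \[ \mu(D)=\max_\fp\ \dim D/\fp D. \]
  An element of $D$ is \emph{essential} if it is nonzero in every
  nonzero $D/\fp D$.
\end{defn}

If $k>1$ and $p\neq k$ then $\pi$ acts bijectively on $D/pD$ and
interchanges the degrees.  Thus for every $k$, every graded $D$ and
every degree $\eps$,
\begin{equation}\label{eq:away}
  D/\fp D=(\cO/\fp)\otimes_\Z (D^\eps/pD^\eps)
  \qquad\text{when } p\neq k.
\end{equation}
In particular, whether a homogeneous element vanishes in $D/\fp D$
depends only on $p$.

A torsion-free graded module $X$ has a homogeneous basis.  Indeed, for
$k>1$ we have $kX^0\subset\pi X^1\subset X^0$, so $X^0$ has a
$\Z$-basis $e_1,\dots,e_r$ such that
$ke_1,\dots,ke_s,e_{s+1},\dots,e_r$ is a $\Z$-basis of $\pi X^1$, and
then $e_1,\dots,e_s,e_{s+1}/\pi,\dots,e_r/\pi$ is a basis of $X$.  It
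follows that degree-preserving surjections onto $X$ have
degree-preserving sections.  We write $\deg X$ for the set of degrees
that occur in a homogeneous basis.  For $k>1$ these are the degrees in
which $X/\pi X$ is nonzero.

\begin{lem}[Homogeneous generators]\label{lem:generators}
  Let $D$ be a nonzero graded quotient of a torsion-free graded module
  $X$.  Some homogeneous $x\in X$ with degree in $\deg X$ is essential
  in $D$, and $D$ is generated by $\mu(D)$ homogeneous elements with
  degrees in $\deg X$.
\end{lem}

\begin{proof}
  If $D$ is infinite, lift a homogeneous basis vector of $D$ modulo
  torsion.  If $D$ is finite, pick a degree $\eps$, with $(D/\pi
  D)^\eps\neq0$ if possible.  By \eqref{eq:away} and the choice of
  $\eps$, each $p$-primary part of $D$ has an essential element of
  degree $\eps$, and we lift their sum.  When $D/\pi D\neq0$ we have
  $x\notin\pi X$, so the degree of $x$ is in $\deg X$.  Otherwise $\pi
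  x$ is essential as well, and one of $x$ and $\pi x$ has a suitable
  degree.  Dividing by an essential element lowers $\mu$ by one, which
  gives the last assertion.
\end{proof}

From now on every short root is multiplied by $\pi$, so that all roots
have squared length $2$.  This does not change $R$.  Let $\Phi\subset
V$ be the rescaled finite root system and let $Q$ be its $\cO$-span.
The simple roots form a basis of $Q$.  We give the long ones degree
$0$ and the short ones degree $1$.  Distinct simple roots have inner
product $0$ or $-1$ if their degrees agree and $0$ or $-\pi$ if they
differ.  Hence the inner product is graded, $W_0$ preserves degrees
and every root is homogeneous.

Let $A$ be the graded module $A_l\oplus\pi A_s$, or $A_l$ when $k=1$,
and put $L=Q\oplus A$.  The roots of $W$ are exactly the homogeneous
elements of $L$ whose projections to $Q$ lie in $\Phi$.  Our proofs
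change the nullity, so we turn this description into a definition.

\begin{defn}[Lattices]
  A \emph{lattice} is a torsion-free graded module $X$ with a
  degree-preserving linear map $x\mapsto\bar x$ to $Q$.  Its
  \emph{sublattices} are its graded submodules.  We set $(x,y)=(\bar
  x,\bar y)$ and $q(x)=(x,x)/2\in\cO$.  A \emph{root} of $X$ is a
  homogeneous $\gamma$ with $\bar\gamma\in\Phi$, and $X$ is a
  \emph{root lattice} if it is spanned by its roots.  A
  \emph{morphism} is a degree-preserving linear map that commutes with
  the maps to $Q$.  Morphisms send roots to roots.
\end{defn}

By a \emph{subsystem} we mean a subset $\Psi\subset\Phi$ whose
$\cO$-span $Q_\Psi$ satisfies $\Phi\cap Q_\Psi=\Psi$.  It is a
rescaled root system with Weyl group $W_\Psi\subset W_0$.  Its simple
roots form a basis of $Q_\Psi$, and $\deg Q_\Psi$ is the set of
degrees of its roots.

\begin{lem}[Recognizing root lattices]\label{lem:root-lattice}
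  A lattice $X$ is a root lattice if and only if $\bar X=Q_\Psi$ and
  $\deg X\subset\deg Q_\Psi$ for some subsystem $\Psi$.
\end{lem}

\begin{proof}
  If $X$ is spanned by roots then so are $\bar X$ and $X/\pi X$, and
  we take $\Psi=\Phi\cap\bar X$.  Conversely, split $X$ as
  $Q_\Psi\oplus B$ with $\bar B=0$.  Each homogeneous basis vector $b$
  of $B$ has the degree of some $\alpha\in\Psi$, so it is the
  difference of the roots $\alpha+b$ and $\alpha$.
\end{proof}

\section{Move matrices}\label{sec:matrices}

We next record $1-w$ as a matrix over $\cO$.  This is an integral
version of Wall's parametrization of isometries \cite{Wall59}, and it
is familiar in singularity theory as the variation operator.

\begin{defn}[Move matrices]
  Let $X$ be a lattice with dual module $X^*$ and let $G\colon X\to
  X^*$ be its Gram matrix.  We regard $\omega\in X\otimes X$ as a map
  $X^*\to X$ and we use matrix notation, so that $xy^T$ sends $f$ to
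  $f(y)x$.  The operation
  \[ \omega*\omega'=\omega+\omega'-\omega G\omega' \]
  is associative with identity $0$, and $\gamma\gamma^T$ is an
  involution for each root $\gamma$.  Let $W(X)$ be the group
  generated by these involutions.  We write it multiplicatively, with
  generators $r_\gamma$, and we write $\omega_w$ for the \emph{move
    matrix} that represents $w$.
\end{defn}

A morphism $\phi\colon X\to Y$ respects the operation $*$ by way of
$\omega\mapsto\phi\omega\phi^T$.  It therefore induces a homomorphism
$W(X)\to W(Y)$ that sends $r_\gamma$ to $r_{\phi(\gamma)}$.  For the
morphism $X\to Q$ we denote the images by $\bar\omega$ and $\bar w$.

For $v\in V\oplus Z\oplus Z^*$, let $v^\flat$ be the restriction of
$(v,\cdot)$ to the real span $V\oplus Z$ of $L$.  Every functional
arises in this way, so $w(v)=v-\omega_w v^\flat$ is a faithful action
of $W(L)$, and $r_\gamma$ acts as the reflection along $\gamma$.  Thus
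$W(L)=W$, and $\Mov(w)$ is the real column space of $\omega_w$.  In
the same way $W(Q_\Psi)=W_\Psi$, with $u=1-\omega_uG$.

\begin{defn}[Isometric matrices]\label{def:wall}
  We call $\omega\in X\otimes X$ \emph{isometric} if it is homogeneous
  of degree $0$ and $q(\omega f)=f(\omega f)$ for all $f\in X^*$.  If
  it is also invertible, its \emph{Wall form} is the graded unimodular
  form $E(x,y)=(\omega^{-1}x)(y)$ on $X$.  This form satisfies
  $E(x,x)=q(x)$ and hence $E(x,y)+E(y,x)=(x,y)$.
\end{defn}

\begin{lem}[Basic properties]\label{lem:basic}
  Let $w=r_{\gamma_1}\cdots r_{\gamma_m}\in W(X)$ have move matrix
  $\omega$, and let $\Gamma$ be the matrix with columns $\gamma_i$.
  Write $\rk_\fp$ for rank modulo $\fp$.
  \begin{enumerate}
  \item $\omega=\Gamma C\Gamma^T$ for a unitriangular matrix $C$, and
    $m\geq 2\rk_\fp\Gamma-\rk_\fp\omega$.
  \item $\omega$ is isometric.
  \item $\omega$ and $\omega^T$ have the same image and the same
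    kernel, over $\cO$ and modulo each $\fp$.  If the image lies in a
    direct summand $Y$ of $X$ then $\omega\in Y\otimes Y$.
  \item If $\gamma=\omega f$ is a root then $f(\gamma)=1$ and
    $\omega_{r_\gamma w}f=0$.
  \item $\rk_\fp\omega\equiv m\pmod 2$ for every $\fp$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Expanding the product gives the equation in (1), and Sylvester's
  rank inequality gives the bound.  For (2), each $\gamma\gamma^T$ is
  isometric.  If $\omega_1$ and $\omega_2$ are isometric, put
  $y=\omega_2f$ and $x=\omega_1(f-Gy)$.  Then
  $(\omega_1*\omega_2)f=x+y$ and
  \[ q(x+y)=\bigl(f(x)-(y,x)\bigr)+f(y)+(x,y)=f(x+y), \]
  so isometric matrices are closed under $*$.  Transposition reverses
  $*$ and fixes the generators, so $\omega^T$ represents $w^{-1}$.
  This gives $\omega+\omega^T=\omega G\omega^T=\omega^TG\omega$, which
  implies (3).

  For any root $\gamma$, the move matrix of $r_\gamma w$ is
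  \begin{equation}\label{eq:update}
    \omega'=\omega+\gamma\eta^T,\qquad \eta=\gamma-\omega^TG\gamma.
  \end{equation}
  If $\gamma=\omega f$ then $f(\gamma)=q(\gamma)=1$ and
  $f(\eta)=1-2=-1$, so $\omega'f=0$.  This is (4).  Now work modulo
  $\fp$ and let $I$ be the common image of $\omega$ and $\omega^T$.
  If $\gamma\notin I$ then $\eta\notin I$ and the rank goes up by one.
  If $\gamma=\omega f\in I$ then $\eta\in I$, so $\ker\omega'$
  contains $\ker\omega$.  By the computation just made it also
  contains $f$, and $\omega f\neq0$ because $q(\gamma)=1$.  The rank
  therefore goes down by one, and (5) follows by induction.
\end{proof}

The role of the translations is played by the classical
Eichler--Siegel transformations (see \cite{Saito85,AS}).

\begin{lem}[Transvections]\label{lem:transvection}
  Let $X$ be a root lattice and let $y,\delta\in X^\eps$ with
  $\bar\delta=0$.  Then
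  \[ \tau(y,\delta)=y\delta^T-\delta y^T+q(y)\delta\delta^T \]
  is the move matrix of an element of $W(X)$.
\end{lem}

\begin{proof}
  Since $G\delta=0$, we have
  $\tau(y,\delta)*\tau(y',\delta)=\tau(y+y',\delta)$.  The group
  $X^\eps$ is generated by its elements of the form $c\gamma$, with
  $\gamma$ a root and $c\in\{1,\pi\}$.  For these, $\gamma+c\delta$ is
  a root and $\tau(c\gamma,\delta)$ is the move matrix of
  $r_{\gamma+c\delta}r_\gamma$.
\end{proof}

\begin{prop}[Recognizing move matrices]\label{prop:member}
  Let $X$ be a root lattice.  If $\omega\in X\otimes X$ is isometric
  and $\bar\omega=\omega_u$ for some $u\in W_0$, then $\omega$ is the
  move matrix of an element of $W(X)$.
\end{prop}

\begin{proof}
  Write $X=Q_\Psi\oplus B$ with $\bar B=0$.  We first show that $u\in
  W_\Psi$, and for this we may assume $\Psi\neq\Phi$.  Let $P\supset
  Q_\Psi$ consist of the $x$ in the real span of $\Psi$ with
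  $(x,Q_\Psi)\subset\cO$.  Because $\omega_u\in Q_\Psi\otimes Q_\Psi$,
  the element $u$ fixes $\Psi^\perp$ pointwise, preserves $Q_\Psi$ and
  $\Psi$, and acts trivially on $P/Q_\Psi$.  Elements of $W_\Psi$ do
  the same, so we may assume that $u$ permutes the simple roots of
  $\Psi$.

  The module $P/Q_\Psi$ has one summand for each component of $\Psi$.
  None of these summands is zero, since the types $E_8$, $F_4$ and
  $G_2$ of Cartan determinant $1$ do not occur in proper subsystems.
  Hence $u$ preserves each component.  Only simply laced diagrams have
  nontrivial degree-preserving symmetries.  For these the summand is
  the usual quotient of the weight lattice by the root lattice,
  tensored with $\cO$, and every nontrivial symmetry acts nontrivially
  on it \cite[Plates~I, IV, V]{Bourbaki}.  Thus $u=1$, as required.

  After multiplying by an element of $W(X)$ we may now assume that
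  $\bar\omega=0$.  Let $\delta_1,\delta_2,\dots$ be a homogeneous
  basis of $B$.  The component of $\omega$ in $Q_\Psi\otimes B$ is
  $\sum y_i\delta_i^T$, where $y_i$ has the degree of $\delta_i$.
  Among matrices with $\bar\omega=0$ this component is additive under
  $*$, so multiplying by the $\tau(-y_i,\delta_i)$ removes it.  The
  image of $\omega$ then lies in $B$, so $f(\omega f)=0$ for all $f$.
  Therefore
  $\omega=\sum_{i<j}c_{ij}(\delta_i\delta_j^T-\delta_j\delta_i^T)$,
  and this is the product of the transvections
  $\tau(c_{ij}\delta_i,\delta_j)$.
\end{proof}

\section{Spanning factorizations}\label{sec:spanning}

A reflection factorization in $W(X)$ is \emph{spanning} when its roots
span $X$.  In this section we find the length of a shortest one.  We
begin with a fact about finite root systems.

\begin{lem}[Essential roots]\label{lem:essential}
  Let $\Psi$ be a nonempty subsystem, let $u\in W_\Psi$ and let
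  $D=Q_\Psi/\omega_uQ_\Psi^*$.  Some $\alpha\in\Psi$ is essential in
  $D$.  If $D/\pi D=0$ then $\alpha$ can be chosen to have any given
  degree in $\deg Q_\Psi$.
\end{lem}

\begin{proof}
  If $D$ is infinite then $u$ fixes a nonzero vector in the span of
  $\Psi$.  For a suitable simple system it is then a product of simple
  reflections that omits one of them, say $r_\alpha$.  The
  $\alpha$-coordinate is a map $D\to\cO$ that sends $\alpha$ to $1$,
  so $\alpha$ is essential.  The second assertion has no further
  content in this case.

  Suppose $D$ is finite and let $S$ be the set of primes dividing its
  order.  The matrix $\omega_u$ has one block for each component of
  $\Psi$.  By Proposition~\ref{prop:carter} and
  Lemma~\ref{lem:basic}(1), the block of a component of rank $e$ has
  determinant $(\det\Gamma)^2$, where $\Gamma$ expresses $e$
  independent roots in terms of the simple roots.  In type $A$ these
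  roots form a spanning tree and $\det\Gamma=\pm1$.  In types $B$, $C$
  and $D$, $|\det\Gamma|$ is a power of $\sqrt2$, because a
  nonsingular matrix with columns of the form $\pm e_i$ or $\pm e_i\pm
  e_j$ has determinant $\pm$ a power of $2$.  In every type
  $\det\Gamma\in\Z\cup\pi\Z$, and $|\det\Gamma|\leq 2^{e/2}$ because
  $(\det\Gamma)^2\det G=\det(1-u)\leq2^e$ on that component.  This
  leaves three cases.
  \begin{enumerate}
  \item[(a)] All components are classical.  Then $S\subset\{2\}$.  If
    $k=3$, they all have type $A$ and $S$ is empty.
  \item[(b)] $\Psi=\Phi$ has type $F_4$ or $G_2$.  Then $|\det\Gamma|$
    lies in $\{1,\sqrt2,2,2\sqrt2,3,4\}$ or $\{1,\sqrt3,2\}$,
    respectively, so $|S|\leq1$.
  \item[(c)] One component $\Psi'$ has type $E$.  Then $k=1$ and the
    other components have total rank at most two, so they have type
    $A$.  Since $|\det\Gamma|\leq16$, we have $|S|\leq2$.
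  \end{enumerate}

  When $|S|\leq1$ an essential root exists because the roots generate
  $D$.  Suppose in addition that $k>1$ and $D/\pi D=0$.  In case (a)
  we get $D=0$ and every root is essential.  In case (b), each root
  $\beta$ satisfies $\pi\beta=r_\beta\alpha-\alpha$ for some root
  $\alpha$ of the other degree, so the roots of either degree generate
  $\pi D=D$.

  It remains to treat (c) with $S=\{p_1,p_2\}$.  Let $\Psi_i$ be the
  proper subset of $\Psi'$ consisting of the roots that vanish in
  $D/p_iD$.  The span of $\Psi'\setminus\Psi_1$ is preserved by the
  reflections along its own roots and by those along $\Psi_1$.  By
  irreducibility it is the span of $\Psi'$.  We can therefore find
  $\alpha\in\Psi'\setminus\Psi_1$ and $\beta\in\Psi'\setminus\Psi_2$
  with $(\alpha,\beta)<0$.  If neither is essential then
  $\alpha\in\Psi_2$ and $\beta\in\Psi_1$.  In that case
  $\alpha\neq-\beta$, and $\alpha+\beta$ is a root that lies in
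  neither subset.
\end{proof}

We also need an elementary fact about alternating forms.

\begin{lem}[Primitive functionals]\label{lem:primitive}
  Let $E$ be an integral alternating form on $\Z^r$ and let
  $h\colon\Z^r\to\Z$ be linear.  If no prime divides all the values of
  both $E$ and $h$, then $h(b')+E(b,b')=1$ for some $b,b'\in\Z^r$.
\end{lem}

\begin{proof}
  This is clear when $E=0$.  Otherwise the normal form for alternating
  matrices gives a basis in which $c=E(e_1,e_2)$ divides all values of
  $E$ and $e_1,e_2$ are orthogonal to the other basis vectors.  Put
  $h_i=h(e_i)$.  Adding a suitable $E(b,\cdot)$ to $h$ changes $h_1$
  and $h_2$ by arbitrary multiples of $c$.  First make $h_1\neq0$ and
  let $g=\gcd(h_1,h_3,\dots,h_r)$.  A prime that divides both $g$ and
  $c$ does not divide $h_2$.  By the Chinese remainder theorem we can
  then make $h_2$ coprime to $g$, and the new functional is onto.
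\end{proof}

The next proposition removes one reflection at a time, as in the proof
of Scherk's theorem for orthogonal groups over fields \cite{Scherk50}.
The difficulty over $\cO$ is that what remains must still be spanned
by roots.

\begin{prop}[Invertible move matrices]\label{prop:invertible}
  If $X$ is a root lattice and the move matrix $\omega$ of $w\in W(X)$
  is invertible over $\cO$, then $w$ is a product of $\rk X$
  reflections whose roots span $X$.
\end{prop}

\begin{proof}
  Every factorization of $w$ is spanning by Lemma~\ref{lem:basic}(1).
  Write $X=Q_\Psi\oplus B$ with $\bar B=0$ and induct on $\rk B$.  The
  case $B=0$ is Proposition~\ref{prop:carter}, so assume $B\neq0$.
  Let $E$ be the Wall form, which is alternating on $B$.  We claim
  that there are a root $\gamma$ and a vector $b'\in B$ with
  $E(\gamma,b')=1$.

  Let $\theta\colon X\to B^*$ send $x$ to the restriction of
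  $E(x,\cdot)$.  This map is onto.  Its kernel is $\omega Q_\Psi^*$,
  where $Q_\Psi^*$ is viewed as the annihilator of $B$.  Hence
  \[ B^*/\theta(B)\cong X/(B+\ker\theta)\cong
     Q_\Psi/\bar\omega Q_\Psi^*=:D, \]
  and $\theta(x)$ corresponds to $\bar x$.  By
  Lemma~\ref{lem:essential} there is an $\alpha\in\Psi$ that is
  essential in $D$, and if $D/\pi D=0$ we choose its degree in $\deg
  B$.  Let $\eps$ be the degree of $\alpha$.

  For $x\in X^\eps$ the functional $\theta(x)$ takes integer values on
  $B^\eps$.  If these values are all divisible by $p$ then
  $\theta(x)\in\fp B^*$.  Indeed, its value on a vector $b$ of the
  other degree is $c\pi$ with $c\in\Z$, and its value $ck$ on $\pi b$
  is divisible by $p$, so $c\pi\in\fp$.

  Now fix $p$ and $\fp$.  If $D/\fp D\neq0$ then
  $\theta(\alpha)\notin\fp B^*$, so $E(\alpha,B^\eps)\not\subset p\Z$.
  If $D/\fp D=0$ then $\theta$ induces an isomorphism $B/\fp B\to
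  B^*/\fp B^*$.  There is a $b\in B^\eps$ outside $\fp B$, by
  \eqref{eq:away} when $p\neq k$ and by the choice of $\eps$ when
  $p=k$, and so $E(b,B^\eps)\not\subset p\Z$.  Thus
  Lemma~\ref{lem:primitive} applies to $E$ and $E(\alpha,\cdot)$ on
  $B^\eps$.  It gives $b,b'\in B^\eps$ with $E(\alpha+b,b')=1$, and
  the claim holds with $\gamma=\alpha+b$.

  Let $f=\omega^{-1}\gamma=E(\gamma,\cdot)$.  Since $f$ is
  homogeneous, $Y=\ker f$ is a sublattice.  From $f(\gamma)=f(b')=1$
  we get $X=Y\oplus\cO\gamma=Y\oplus\cO b'$.  Thus $\bar Y=Q_\Psi$ and
  $\deg Y\subset\deg X$, so $Y$ is a root lattice by
  Lemma~\ref{lem:root-lattice}.  Let $\omega'$ be the move matrix of
  $r_\gamma w$.  By Lemma~\ref{lem:basic}(3) and (4), both $\omega'$
  and its transpose kill $f$, so $\omega'\in Y\otimes Y$.  By
  \eqref{eq:update} we have $\omega'X^*+\cO\gamma=X$, so $\omega'$
  maps $Y^*$ onto $Y$.  Finally, $\omega'$ represents an element of
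  $W(Y)$ by Proposition~\ref{prop:member}.  By induction $r_\gamma w$
  is a product of $\rk X-1$ reflections.
\end{proof}

We reduce the general case to this one by raising the nullity.  The
count resembles the one in Nikulin's work on primitive embeddings into
unimodular lattices \cite{Nikulin79}.

\begin{thm}[Spanning length]\label{thm:spanning}
  If $X$ is a root lattice then the shortest spanning factorizations
  of $w\in W(X)$ have length $\rk X+\mu(X/\omega_wX^*)$.
\end{thm}

\begin{proof}
  Write $\omega=\omega_w$, $D=X/\omega X^*$ and $c_\fp=\dim D/\fp
  D=\rk X-\rk_\fp\omega$.  A spanning factorization of length $m$ has
  $\rk_\fp\Gamma=\rk X$, so $m\geq\rk X+c_\fp$ for every $\fp$ by
  Lemma~\ref{lem:basic}(1).  This is the lower bound.

  For the upper bound we induct on $\mu(D)$, starting from
  Proposition~\ref{prop:invertible}.  If $D\neq0$, choose an essential
  $x$ as in Lemma~\ref{lem:generators}.  Let $X'=X\oplus\cO\delta$,
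  where $\delta$ has the degree of $x$ and $\bar\delta=0$.  This is a
  root lattice by Lemma~\ref{lem:root-lattice}.  By
  Lemma~\ref{lem:transvection} there is a $w'\in W(X')$ with move
  matrix
  \[ \tau(x,\delta)*\omega=
     \begin{pmatrix}\omega&x\\-\eta^T&q(x)\end{pmatrix},
     \qquad \eta=x-\omega^TGx. \]
  If $c_\fp>0$ then, modulo $\fp$, neither $x$ nor $\eta$ lies in the
  common image of $\omega$ and $\omega^T$.  The rank goes up by two
  and the new corank is $c_\fp-1$.  If $c_\fp=0$ then the new corank
  is at most $1$.  In this case $\mu(D)\geq2$, because all of the
  numbers $c_\fp$ have the same parity by Lemma~\ref{lem:basic}(5).
  The largest corank is therefore $\mu(D)-1$, and by induction $w'$
  has a spanning factorization of length $\rk X+\mu(D)$.  The morphism
  $X'\to X$ that kills $\delta$ sends it to a spanning factorization
  of $w$.
\end{proof}

Theorem~\ref{thm:spanning} has a consequence for Coxeter groups.
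Douvropoulos, Lewis and Morales call a factorization \emph{full} when
its factors generate $W$.  They show that in a finite Weyl group the
shortest full factorizations of $w$ have length $2n-\lr(w)$ exactly
when $w$ is a parabolic quasi-Coxeter element \cite{DLM}.  The
following formula covers all elements, and the affine groups as well.

\begin{cor}[Full factorizations]\label{cor:full}
  Let $W$ be an irreducible finite or affine Weyl group, so that
  $\nu\leq1$.  The shortest full factorizations of $w\in W$ have
  length $n+\nu+\mu(L/\omega_wL^*)$.
\end{cor}

\begin{proof}
  We show that the full factorizations are the spanning ones.  If the
  factors generate $W$ and their roots span $X\subset L$, then
  $\gamma\gamma^T\in X\otimes X$ for every root $\gamma$.  Since
  $\gamma$ is part of a basis of $L$, it lies in $X$, and so $X=L$.

  Conversely, take a spanning factorization and let $\Sigma$ be the
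  set of roots whose reflections lie in the subgroup it generates.
  Then $\bar\Sigma$ is a root system whose simple roots form a basis
  of $Q$.  Comparing graded parts and undoing the rescaling, these
  roots and their coroots are $\Z$-bases of the ordinary root and
  coroot lattices.  Any $n$ reflections with this property generate
  $W_0$ \cite[Corollary~1.2]{BW18}, so $\bar\Sigma=\Phi$.  This
  settles $\nu=0$.

  For $\nu=1$, lift the simple roots to $\Sigma$ and use the lifts to
  split $L$ as $Q\oplus A$.  Then $\Phi\subset\Sigma$, and the set
  $I^\eps=\{a\mid\alpha+a\in\Sigma\}$ depends only on the degree
  $\eps$ of $\alpha\in\Phi$.  It contains $0$ and it is closed under
  $(a,b)\mapsto 2a-b$, so it is a subgroup of the infinite cyclic
  group $A^\eps$.  If $k>1$ and $(\alpha,\beta)=-\pi$ then
  $r_{\alpha+a}\beta=r_\alpha\beta+\pi a$, so $\pi I^\eps\subset
  I^{\eps+1}$.  The sum of the $I^\eps$ is thus a submodule of $A$.
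  It equals $A$ because $\Sigma$ spans $L$, and so $\Sigma$ contains
  every root.
\end{proof}

\section{Computing and bounding reflection length}\label{sec:main}

We return to $W=W(L)$ in arbitrary nullity and define the defect.

\begin{defn}[Defect]\label{def:defect}
  A \emph{move lattice} of $w\in W$ is a sublattice $N\subset L$ such
  that $\omega_w$ lies in $N\otimes N$ and is invertible as a map
  $N^*\to N$.  Note that $N$ spans $\Mov(w)$ and $\rk N=\dim\Mov(w)$.
  The \emph{defect} $\df(w)$ is the minimum of $\mu(X/N)$ over all
  move lattices $N$ and all root lattices $X$ with $N\subset X\subset
  L$.
\end{defn}

There is a variant that only involves the finite root system.

\begin{defn}[Finite defect]
  The \emph{finite defect} $\df'(w)$ is the minimum of
  $\mu(Q_\Psi/\bar N)$ over all move lattices $N$ and all subsystems
  $\Psi$ with $\bar N\subset Q_\Psi$ and $\deg N\subset\deg Q_\Psi$.
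\end{defn}

Every move lattice lies between $\omega_wL^*$ and $L\cap\Mov(w)$, and
the first of these has finite index in the second.  The finite defect
is therefore a minimum over an explicit finite set, and each term can
be read from a Smith normal form.  The next three propositions show
that move lattices exist and that the two defects agree.

\begin{prop}[From factorizations to lattices]\label{prop:lower}
  Every $w\in W$ has a move lattice, and
  $\lr(w)\geq\dim\Mov(w)+2\df(w)$.
\end{prop}

\begin{proof}
  Let $w=r_{\gamma_1}\cdots r_{\gamma_m}$.  Let $F$ be the lattice
  with basis $e_1,\dots,e_m$ for which $e_i\mapsto\gamma_i$ is a
  morphism $\Gamma\colon F\to L$.  The move matrix $C$ of
  $r_{e_1}\cdots r_{e_m}\in W(F)$ is unitriangular, so it has a Wall
  form $E$.  For $y$ in $K=\ker\Gamma$ and any $x\in F$ we have
  $E(y,y)=0$ and $E(x,y)=-E(y,x)$.

  Let $J$ be maximal among the sublattices of $K$ on which $E$
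  vanishes, and consider the sublattice $J^\perp=\{x\in F\mid
  E(x,J)=0\}$.  Any homogeneous element of $J^\perp\cap K$ can be
  adjoined to $J$, so $J^\perp\cap K=J$.  In particular $F/J$ is
  torsion-free, and so it is a lattice.  Its dual is the annihilator
  of $J$, which $C$ maps onto $J^\perp$.  Thus $F/J^\perp$ is free of
  rank $j=\rk J$, and the move matrix induced by $C$ on $F/J$ has as
  its image the direct summand $J^\perp/J$.  By
  Lemma~\ref{lem:basic}(3) it is an invertible matrix on this summand.

  The map $\Gamma$ embeds $J^\perp/J$ in $L$, and its image $N$ is a
  move lattice of $w$ of rank $m-2j$.  For the root lattice
  $X=\Gamma(F)$, the module $X/N$ is a quotient of $F/J^\perp$.  Hence
  $\df(w)\leq j$ and $m\geq\dim\Mov(w)+2\df(w)$.
\end{proof}

\begin{prop}[Comparing defects]\label{prop:compare}
  For every $w\in W$, $\df(w)\geq\df'(w)$.
\end{prop}

\begin{proof}
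  Let $N\subset X$ realize $\df(w)$ and let $\bar X=Q_\Psi$.  Since
  $Q_\Psi/\bar N$ is a quotient of $X/N$, we are done if $\deg
  N\subset\deg Q_\Psi$.  Otherwise $k>1$ and $\deg X=\deg Q_\Psi$
  consists of a single degree $\eps$, so every vector of $X$ of the
  other degree lies in $\pi X$.

  Choose a homogeneous basis of $N$.  Let the $x_i$ be its members of
  degree $\eps$ and let $H$ be the $\Z$-span of the rest.  The Wall
  form $E$ of $N$ pairs the $x_i$ with $H$ into $\pi\Z$, in either
  order.  Since $E$ is unimodular, its restriction to $H$ is an
  integral form that is nondegenerate modulo $k$.  It is alternating
  modulo $k$, because $E(y,y)=q(y)\in k\Z$ for $y\in H$.  Lifting a
  maximal isotropic subspace of $H/kH$ gives a $\Z$-basis
  $y_1,\dots,y_t,z_1,\dots,z_t$ of $H$ with every $E(y_i,y_j)\in k\Z$.

  Let $N'\subset X$ be spanned by the vectors $x_i$, $y_j/\pi$ and
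  $\pi z_j$, all of degree $\eps$.  The matrix of $E$ in this basis
  has entries in $\cO$ and its determinant is unchanged, so $N'$ is a
  move lattice.  For $\fp\neq(\pi)$ the lattices $N$ and $N'$ have the
  same image in $X/\fp X$.  The image of $N$ in $X/\pi X$ is spanned
  by the $x_i$, so it lies in the image of $N'$.  Thus
  $\mu(X/N')\leq\mu(X/N)$ and we can replace $N$ by $N'$.
\end{proof}

\begin{prop}[From lattices to factorizations]\label{prop:upper}
  For every $w\in W$, $\lr(w)\leq\dim\Mov(w)+2\df'(w)$.
\end{prop}

\begin{proof}
  Let $N$ and $\Psi$ realize $j=\df'(w)$.  By
  Lemma~\ref{lem:generators}, $Q_\Psi/\bar N$ is generated by
  homogeneous vectors $x_1,\dots,x_j\in Q_\Psi$ with degrees in $\deg
  Q_\Psi$.  Make the external direct sum $Y=N\oplus\cO^j$ into a
  lattice so that the map $Y\to L$ that includes $N$ and sends the new
  basis vectors to the $x_i$ is a morphism.  Then $Y$ is a root
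  lattice by Lemma~\ref{lem:root-lattice}.

  The matrix $\omega_w\in N\otimes N\subset Y\otimes Y$ is isometric,
  because each functional on $N$ has a nonzero multiple that extends
  to $L$.  By Proposition~\ref{prop:member} it represents an element
  of $W(Y)$.  Its cokernel is $\cO^j$, so by
  Theorem~\ref{thm:spanning} this element is a product of $\rk N+2j$
  reflections.  Its image in $W$ is $w$.
\end{proof}

\begin{thmB}[Toroidal reflection length]
  Every element $w$ of a toroidal Weyl group satisfies
  $\lr(w)=\dim\Mov(w)+2\df(w)$.  Moreover, $\df(w)=\df'(w)$.
\end{thmB}

\begin{proof}
  Propositions~\ref{prop:lower}, \ref{prop:compare}
  and~\ref{prop:upper} give
  \[ \lr(w)-\dim\Mov(w)\geq2\df(w)\geq2\df'(w)
     \geq\lr(w)-\dim\Mov(w). \qedhere \]
\end{proof}

\begin{rem}[Nullity one]
  In the setting of Proposition~\ref{prop:lmps}, suppose that
  $\lambda\notin\Mov(u)$.  The bordered matrix in the proof of
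  Theorem~\ref{thm:spanning} shows that $\Mov(w)$ has dimension $e+2$
  and projects onto $\Mov(u)+\R\lambda$.  The least possible rank of
  $Q_\Psi/\bar N$ is therefore $d-1$.  So the affine value $e+2d$ is
  what Theorem~\ref{main:formula} gives when the torsion in
  $Q_\Psi/\bar N$ is ignored.
\end{rem}

In higher nullity the torsion cannot be ignored.

\begin{exmp}[Torsion]
  Let $\Phi=\{\pm\alpha\}$ and let $A$ have basis $\delta_1,\delta_2$.
  For an integer $a\geq2$ put $y=a\alpha+\delta_2$, and let $w$ have
  move matrix $\tau(y,\delta_1)$.  Both $\omega_wL^*$ and
  $L\cap\Mov(w)$ equal $N=\Z y+\Z\delta_1$, so this is the only move
  lattice.  Since $Q/\bar N=\Z/a$, the defect is $1$ and $\lr(w)=4$.
  On the other hand, $\tau(a\alpha,\delta_1)$ represents
  $r_{\alpha+a\delta_1}r_\alpha$, which has length $2$.  These two
  elements differ by a central element of $W$ and they are conjugate
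  in the real orthogonal group.
\end{exmp}

We can now find the maximum.  The upper bound comes from the fact that
every element is close to one with no defect.

\begin{prop}[Bounds]\label{prop:bound}
  Every $w\in W$ has $\lr(w)\leq2n+2\lfloor\nu/2\rfloor$.
\end{prop}

\begin{proof}
  Let $c\in W_0$ be the product of the simple reflections.  By
  Proposition~\ref{prop:carter} we can write $w=vw'$ with $\lr(v)\leq
  n$ and $\bar w'=c$.  The matrix $\omega_c$ is unitriangular in the
  basis of simple roots, so any move lattice $N$ of $w'$ has $\bar
  N\supset\omega_cQ^*=Q$.  Taking $\Psi=\Phi$ shows that $\df'(w')=0$.
  Hence $\lr(w')=\dim\Mov(w')\leq n+\nu$.  Factorizations of $w'$
  project to factorizations of $c$, so $\lr(w')$ has the parity of
  $n$.  It is therefore at most $n+2\lfloor\nu/2\rfloor$.
\end{proof}

For the lower bound we use a generic translation, as in \cite{MP11},
and multiply it by a central element.

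\begin{prop}[Optimality]\label{prop:optimal}
  If $\nu\geq1$ then some $w\in W$ has
  $\lr(w)\geq2n+2\lfloor\nu/2\rfloor$.
\end{prop}

\begin{proof}
  Choose $p\neq k$ so large that any $n$ linearly independent roots in
  $\Phi$ form a basis of $Q/\fp Q$.  Choose $\lambda\in pQ^0$ outside
  the finitely many proper subspaces of $V$ spanned by roots.  Let
  $\delta_1,\dots,\delta_\nu$ be a $\Z$-basis of $A^0$.  By
  \eqref{eq:away} it is also a basis of $A/\fp A$.  Put
  $g=\lfloor\nu/2\rfloor$.  By Lemma~\ref{lem:transvection} there is a
  $w\in W$ with move matrix
  \[ \omega=\tau(\lambda,\delta_1)+\sum_{i=1}^g
     \tau(\delta_{2i-1},\delta_{2i}), \]
  since this sum equals the $*$-product of its terms.  Modulo $\fp$
  the first term vanishes, and the image of $\omega$ is a subspace of
  $A/\fp A$ of dimension $2g$.

  Let $w=r_{\gamma_1}\cdots r_{\gamma_m}$ and let $\Gamma$ have
  columns $\gamma_i$.  The projection of $\Mov(w)$ to $V$ contains
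  $\lambda$, so the $\bar\gamma_i$ span $V$.  By the choice of $p$
  they span $Q/\fp Q$.  Modulo $\fp$, the column space of $\Gamma$
  thus projects onto $Q/\fp Q$, and the kernel of this projection
  contains the image of $\omega$.  Hence $\rk_\fp\Gamma\geq n+2g$, and
  Lemma~\ref{lem:basic}(1) gives $m\geq2(n+2g)-2g=2n+2g$.
\end{proof}

\begin{thmA}[Optimal toroidal upper bounds]
  In a toroidal Weyl group of rank $n$ and nullity $\nu\geq 1$, the
  maximum value of the reflection length function is exactly
  $2n+2\lfloor\nu/2\rfloor$.
\end{thmA}

\begin{proof}
  Combine Propositions~\ref{prop:bound} and~\ref{prop:optimal}.
\end{proof}

\section{A quadratic example}\label{sec:quadratic}

The reduced extended affine root systems not covered by
Remark~\ref{rem:special} are built from semilattices that are not
groups.  For these, Theorem~\ref{main:bound} can fail.  Let
$\Phi=\{\pm\alpha\}$, let $A$ have basis $\delta_1,\dots,\delta_\nu$,
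and let $S$ be the union of the cosets of $2A$ represented by $0$, the
$\delta_i$ and the $\delta_i+\delta_j$ with $i<j$.  The vectors in
$\pm\alpha+S$ are the nonisotropic roots of an extended affine root
system of type $A_1$.  We measure length in its Weyl group using only
the reflections along these roots.

The Gram matrix vanishes modulo $2$, so $w\mapsto\omega_w\bmod 2$ is a
homomorphism to an additive group of matrices.  (A closely related map
is used by Hofmann to study presentations of these groups
\cite{Hofmann}.)  Our reflections have $1+\binom{\nu+1}{2}$ distinct
images $\gamma\gamma^T$, one for each coset.  These images are
linearly independent, as one sees from the coefficients of
$\delta_i\delta_j^T$, then $\delta_i\delta_i^T$ and then
$\alpha\alpha^T$.  A product of one reflection from each coset
therefore has length exactly $1+\binom{\nu+1}{2}$, which exceeds
$2+2\lfloor\nu/2\rfloor$ once $\nu\geq3$.  A bound for all extended
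affine root systems must thus grow at least quadratically in $\nu$,
and we do not know the optimal one.

\begin{quest}[Semilattices]
  What is the maximum reflection length in the Weyl group of an
  arbitrary extended affine root system, in terms of its type and its
  semilattices?
\end{quest}

\end{document}
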